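\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof that multiple operator integrals are\\
well defined in non-separable von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
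\maketitle

\begin{abstract}
Nikitopoulos proved that a multiple operator integral (MOI) defined by separation of variables exists in an arbitrary von Neumann algebra and depends neither on the decomposition of its symbol nor on the representation of the algebra.
We give a short proof of this theorem.
Parseval's identity and Fubini's theorem yield a formula for the matrix coefficients of the MOI in which the decomposition does not appear.
Non-separability is handled by one observation: a jointly measurable family of spectral integrals, applied to a fixed vector, involves only countably many members of an orthonormal basis.
The proof uses no Schatten classes and no continuity property of the MOI, and it works under a weaker integrability hypothesis.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be a complex Hilbert space, with inner product linear in the first variable, and let $(\Xi,\sG)$ be a measurable space.
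By a \textbf{projection valued measure} we mean a map $Q$ from $\sG$ to the orthogonal projections on $K$ such that $Q(\Xi)=1$ and $Q_{x,y}\coloneqq\la Q(\cdot)x,y\ra$ is a complex measure for all $x,y\in K$.
The variation $|Q_{x,y}|$ has mass at most $\|x\|\,\|y\|$ and vanishes on the $Q$-null sets.
We write $f\in L^\infty(Q)$ when $f\colon\Xi\to\C$ is measurable and $Q$-essentially bounded, identifying functions that agree $Q$-almost everywhere.
Such an $f$ determines an operator $Q(f)\in B(K)$ with
\begin{equation}\label{eq.spec}
\la Q(f)x,y\ra=\int_\Xi f\,dQ_{x,y}\quad\text{and}\quad\|Q(f)\|=\|f\|_{L^\infty(Q)}.
\end{equation}
These facts can be found in Chapter 5 of \cite{BSbook}.

Since the work of Yu.~L. Daletskii and S.~G. Krein \cite{DK}, perturbation theory has made use of expressions
\begin{equation}\label{eq.formal}
\int_{\Om_{k+1}}\cdots\int_{\Om_1}\varphi(\om_1,\ldots,\om_{k+1})\,P_1(d\om_1)\,b_1\cdots P_k(d\om_k)\,b_k\,P_{k+1}(d\om_{k+1}),
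\end{equation}
in which projection valued measures $P_j$ alternate with bounded operators $b_j$.
These are the \textbf{multiple operator integrals} (MOIs), surveyed by A. Skripka and A. Tomskova in \cite{ST}.
V.~V. Peller \cite{Pe06} and N.~A. Azamov, A.~L. Carey, P.~G. Dodds, and F.~A. Sukochev \cite{ACDS} gave them a meaning by separating variables.
If
\begin{equation}\label{eq.IPD}
\varphi(\om_1,\ldots,\om_{k+1})=\int_\Sigma\varphi_1(\om_1,\sigma)\cdots\varphi_{k+1}(\om_{k+1},\sigma)\,\rho(d\sigma),
\end{equation}
then \eqref{eq.formal} is declared to be $\int_\Sigma F\,d\rho$, where
\begin{equation}\label{eq.F}
F(\sigma)\coloneqq A_1(\sigma)\,b_1\cdots A_k(\sigma)\,b_k\,A_{k+1}(\sigma),\qquad A_j(\sigma)\coloneqq P_j(\varphi_j(\cdot,\sigma)).
\end{equation}
E.~A. Nikitopoulos \cite{Nik} extended this construction to Hilbert spaces of arbitrary dimension by settling three questions.
\begin{enumerate}[label=(Q.\arabic*),leftmargin=3\parindent]
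\item What should be required of the decomposition \eqref{eq.IPD}?
\item In what sense does $\int_\Sigma F\,d\rho$ exist?
\item Why do two decompositions of one function give the same operator?
\end{enumerate}
Our purpose is to reach his answers by a shorter route.
\begin{enumerate}[label=(A.\arabic*),leftmargin=3\parindent]
\item We allow all the decompositions allowed in \cite{Nik} (Definition \ref{def.IPD}).
\item The integral exists in the $\sigma$-weak sense, by a classical duality argument (Lemma \ref{lem.GP}).
\item Its matrix coefficients are given by a formula, \eqref{eq.main} below, that involves $\varphi$ but not the decomposition.
This is where the simplification lies.
\end{enumerate}

\subsection{Main results on multiple operator integrals}

Fix $k\geq1$ and, for $1\leq j\leq k+1$, a measurable space $(\Om_j,\sF_j)$, a complex Hilbert space $H_j$, and a projection valued measure $P_j\colon\sF_j\to B(H_j)$.
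Let $(\Om,\sF)$ be the product of the measurable spaces.
The sense in which \eqref{eq.IPD} is to hold is specified by the following result of \cite{BStensor}, where $\otimes_2$ is the Hilbert space tensor product.

\begin{thm}[Birman--Solomyak]
Exactly one projection valued measure $P\colon\sF\to B(H_1\otimes_2\cdots\otimes_2H_{k+1})$ takes the value $P_1(G_1)\otimes\cdots\otimes P_{k+1}(G_{k+1})$ on every measurable rectangle $G_1\times\cdots\times G_{k+1}$.
It is denoted by $P_1\otimes\cdots\otimes P_{k+1}$.
\end{thm}

\begin{defi}[Integral projective decompositions]\label{def.IPD}
Let $\varphi\in L^\infty(P)$.
An \textbf{$\boldsymbol{L_P^\infty}$-integral projective decomposition} (IPD) of $\varphi$ consists of a $\sigma$-finite measure space $(\Sigma,\sH,\rho)$ and $\sF_j\otimes\sH$-measurable functions $\varphi_j\colon\Om_j\times\Sigma\to\C$ with these properties:
\begin{enumerate}[label=(\roman*)]
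\item $\varphi_j(\cdot,\sigma)\in L^\infty(P_j)$ for all $j$ and $\sigma$;
\item the function $w(\sigma)\coloneqq\prod_{j=1}^{k+1}\|\varphi_j(\cdot,\sigma)\|_{L^\infty(P_j)}$, which need not be measurable, has finite upper integral, i.e., it has a $\rho$-integrable majorant $\Sigma\to[0,\infty]$;
\item \eqref{eq.IPD} holds outside a $P$-null set.
\end{enumerate}
The functions that have an IPD form the space $L^\infty(P_1)\hat\otimes_i\cdots\hat\otimes_iL^\infty(P_{k+1})$.
\end{defi}

For a von Neumann algebra $\cM$, let $\cM_*$ be the space of its $\sigma$-weakly continuous linear functionals.
A map $F\colon\Sigma\to\cM$ is \textbf{Gel'fand--Pettis integrable} in the $\sigma$-weak operator topology if $\ell\circ F$ is $\sH$-measurable and $\rho$-integrable for every $\ell\in\cM_*$ and if, for each $S\in\sH$, some $\int_SF\,d\rho\in\cM$ satisfies
\[
\ell\Big(\int_SF\,d\rho\Big)=\int_S\ell\circ F\,d\rho\quad\text{for all }\ell\in\cM_*.
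\]
The following is Theorem 1.1.3 of \cite{Nik}.

\begin{thm}[Well-definition of MOIs]\label{thm.MOI}
Let $\cM\subseteq B(H)$ be a von Neumann algebra on an arbitrary complex Hilbert space.
Assume that $H_1=\cdots=H_{k+1}=H$ and that each $P_j$ takes its values in $\cM$.
Given $b=(b_1,\ldots,b_k)\in\cM^k$ and an IPD of $\varphi\in L^\infty(P)$, define $F$ by \eqref{eq.F}.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item $F$ takes values in $\cM$ and is Gel'fand--Pettis integrable in the $\sigma$-weak operator topology.
\item The operator $\big(I^{P_1,\ldots,P_{k+1}}\varphi\big)[b]\coloneqq\int_\Sigma F\,d\rho$ is the same for all IPDs of $\varphi$.
\item If $\pi$ is a $\ast$-isomorphism of $\cM$ onto a von Neumann algebra $\cN$, then the $\pi\circ P_j$ are projection valued measures giving rise to the same IPDs as the $P_j$, and
\[
\pi\big(\big(I^{P_1,\ldots,P_{k+1}}\varphi\big)[b]\big)=\big(I^{\pi\circ P_1,\ldots,\pi\circ P_{k+1}}\varphi\big)[\pi(b_1),\ldots,\pi(b_k)].
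\]
\end{enumerate}
\end{thm}

We deduce it in Section \ref{sec.welldef} from an explicit formula, in which the spaces $H_j$ may be different.

\begin{thm}[Matrix coefficients of MOIs]\label{thm.formula}
For $1\leq j\leq k$, let $b_j\colon H_{j+1}\to H_j$ be a bounded operator and $\cE_j$ an orthonormal basis of $H_{j+1}$.
Given an IPD of $\varphi\in L^\infty(P)$, define $F$ by \eqref{eq.F}.
For all $h\in H_{k+1}$ and $g\in H_1$, the function $\la F(\cdot)h,g\ra$ is measurable and integrable, and
\begin{equation}\label{eq.main}
\int_\Sigma\la Fh,g\ra\,d\rho=\sum_{e_k\in\cE_k}\cdots\sum_{e_1\in\cE_1}\big\la P(\varphi)(b_1e_1\otimes\cdots\otimes b_ke_k\otimes h),\;g\otimes e_1\otimes\cdots\otimes e_k\big\ra.
\end{equation}
The sums are evaluated one at a time, beginning with the innermost, and each converges absolutely.
\end{thm}

We prove both theorems assuming only that the \emph{lower} integral of $w$ is finite (Section \ref{sec.lower}).

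\subsection{Discussion of the well-definition argument}

The whole idea is visible when $k=1$.
Expanding $A_2(\sigma)h$ in an orthonormal basis $\cE$ gives
\begin{equation}\label{eq.DOI}
\la A_1(\sigma)\,b\,A_2(\sigma)h,g\ra=\sum_{e\in\cE}\la A_1(\sigma)be,g\ra\,\la A_2(\sigma)h,e\ra.
\end{equation}
By Fubini's theorem, the term indexed by $e$ has integral $\la P(\varphi)(be\otimes h),g\otimes e\ra$, whichever IPD is used.
So we need only integrate \eqref{eq.DOI} term by term.
The Cauchy--Schwarz inequality supplies the domination, and the one remaining danger is that $\cE$ may be uncountable.
The danger is real for general vector valued functions: if $\cE=\{\delta_t:t\in[0,1]\}$ is the standard basis of $\ell^2([0,1])$, then
\[
\int_0^1\sum_{e\in\cE}|\la\delta_\sigma,e\ra|^2\,d\sigma=1,\qquad\text{whereas}\qquad\sum_{e\in\cE}\int_0^1|\la\delta_\sigma,e\ra|^2\,d\sigma=0.
\]
In \eqref{eq.DOI}, however, all but countably many terms vanish \emph{identically in $\sigma$} (Lemma \ref{lem.count}).
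This is evident when $\varphi_2$ is the indicator function of a rectangle, and it survives linear combinations and dominated sequential limits.
For general $k$, we repeat the expansion $k$ times.

Here is how this relates to earlier work.
Peller's original argument \cite[Lemma 3.1]{Pe06} realizes the Hilbert space as a space of vector functions, once for each of the spectral measures that it eliminates.
The closest predecessor of our proof is \cite[Lemma 4.3]{ACDS}, for separable $H$: one computes with rank one operators $b_j$ and then passes to strong limits of sequences of finite rank operators.
A reduction to finite rank also appears in \cite{Pe16}.
Our Fubini step (Lemma \ref{lem.Fubini}) is that rank one computation, in the form given in the proof of \cite[Theorem 4.2.12]{Nik}, and Parseval's identity takes the place of the finite rank approximation.

On a non-separable space, sequences of finite rank operators no longer suffice, and Nikitopoulos proves instead that the MOI is ultraweakly continuous in each $b_j$.
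To do so, he establishes a Minkowski inequality for Schatten norms, a dominated convergence theorem for Schatten classes, and a trace identity.
Truncation arguments then give Gel'fand--Pettis integrability in the trace class, from which the continuity follows.
(These are, in order, results 3.4.3, 3.4.5, 1.2.4, 4.2.9, and 4.2.11 of \cite{Nik}.)
All five steps are replaced here by Lemma \ref{lem.count} and termwise integration.
The Minkowski inequalities and the norm estimates in \cite{Nik} have other uses, and we do not reprove them.

More recently, R. Ferydouni and D.~D. Spiegel \cite{FS} gave a variant approach to the non-separable case for double operator integrals; we claim no priority over that work when $k=1$.
We also recall, but have not been able to confirm, that Nikitopoulos's 2024 dissertation (UC San Diego) revisits his argument using strong measurability of trace class valued maps.
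Lemma \ref{lem.count} is an elementary relative of that idea.
Its proof is the usual passage from rectangles to product measurable functions, used for a measurability statement in \cite[Lemma 4.2.2]{Nik}.
No lemma or theorem due to these authors is assumed below.

\section{Background}

\subsection{Operator topologies}

We need three textbook facts about von Neumann algebras; see Section II.2 of \cite{Tak} and Sections I.3 and I.4.3 of \cite{Dix}.

\begin{thm}[The predual]\label{thm.predual}
Let $\cM\subseteq B(H)$ be a von Neumann algebra.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item $\cM_*$ consists of the functionals $a\mapsto\sum_{n=1}^\infty\la ax_n,y_n\ra$ with $x_n,y_n\in H$ and $\sum_{n=1}^\infty\|x_n\|\,\|y_n\|<\infty$.
\item $\cM_*$ is norm closed in $\cM^*$, and every bounded linear functional on $\cM_*$ is evaluation at a unique element of $\cM$.
\item A $\ast$-isomorphism of $\cM$ onto another von Neumann algebra is an isometry and a homeomorphism for the $\sigma$-weak topologies.
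\end{enumerate}
\end{thm}

\subsection{Tensor products}

If $x=x_1\otimes\cdots\otimes x_{k+1}$ and $y=y_1\otimes\cdots\otimes y_{k+1}$ are pure tensors, then
\begin{equation}\label{eq.prod}
P_{x,y}=(P_1)_{x_1,y_1}\otimes\cdots\otimes(P_{k+1})_{x_{k+1},y_{k+1}},
\end{equation}
since these complex measures agree on rectangles.
Pure tensors span a dense subspace, so $P(N)=0$ as soon as $P_{x,y}(N)=0$ for all pure tensors $x,y$.

\begin{lem}[Change of representation]\label{lem.rep}
Suppose that the $P_j$ take values in a von Neumann algebra $\cM\subseteq B(H)$, and let $\pi$ be a $\ast$-isomorphism of $\cM$ onto a von Neumann algebra $\cN\subseteq B(K)$.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item $Q_j\coloneqq\pi\circ P_j$ is a projection valued measure with the same null sets as $P_j$, and $Q\coloneqq Q_1\otimes\cdots\otimes Q_{k+1}$ has the same null sets as $P$.
\item If $f\in L^\infty(P_j)$, then $P_j(f)\in\cM$ and $\pi(P_j(f))=Q_j(f)$.
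\end{enumerate}
\end{lem}
\begin{proof}
(i) For $u,v\in K$, the functional $\la\pi(\cdot)u,v\ra$ lies in $\cM_*$.
By Theorem \ref{thm.predual}(i), $(Q_j)_{u,v}$ is thus a series $\sum_n(P_j)_{x_n,y_n}$ that converges absolutely in total variation.
Hence $Q_j$ is a projection valued measure.
Its null sets are those of $P_j$ because $\pi$ is injective.
Multiplying $k+1$ such series and using \eqref{eq.prod}, we see that $Q_{u,v}$ is a sum of measures of the form $P_{x,y}$ whenever $u,v$ are pure tensors.
So $P(N)=0$ implies $Q(N)=0$, and $\pi^{-1}$ gives the converse.

(ii) Both assertions are clear for simple $f$ and pass to limits in $L^\infty(P_j)$ by \eqref{eq.spec}.
\end{proof}

\section{Operator valued integrals}

In this section, $(\Sigma,\sH,\rho)$ is any measure space.

\subsection{Lower integrals}\label{sec.lower}

The \textbf{lower integral} $\underline{\int_\Sigma}w\,d\rho$ of an arbitrary function $w\colon\Sigma\to[0,\infty)$ is the supremum of $\int_\Sigma f\,d\rho$ over measurable $f$ with $0\leq f\leq w$.
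It is finite if $w$ has an integrable majorant.
For a constant $C\geq0$, the definition gives
\begin{equation}\label{eq.lower}
f\text{ measurable and }|f|\leq Cw\quad\Longrightarrow\quad\int_\Sigma|f|\,d\rho\leq C\,\underline{\int_\Sigma}w\,d\rho.
\end{equation}
This is the only way in which Definition \ref{def.IPD}(ii) will be used.

\subsection{Gel'fand--Pettis integrals}

The next lemma is the classical construction of the Gel'fand integral; compare \cite[Corollary 3.3.7]{Nik}.

\begin{lem}[Existence of weak integrals]\label{lem.GP}
Let $\cM\subseteq B(H)$ be a von Neumann algebra and $F\colon\Sigma\to\cM$ a map.
If $\la F(\cdot)h,g\ra$ is measurable for all $h,g\in H$ and $\underline{\int_\Sigma}\|F\|\,d\rho<\infty$, then $F$ is Gel'fand--Pettis integrable in the $\sigma$-weak operator topology.
\end{lem}
\begin{proof}
For $\ell\in\cM_*$, the function $\ell\circ F$ is measurable by Theorem \ref{thm.predual}(i), and $\int_\Sigma|\ell\circ F|\,d\rho\leq\|\ell\|\,\underline{\int_\Sigma}\|F\|\,d\rho$ by \eqref{eq.lower}.
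For each $S\in\sH$, the functional $\ell\mapsto\int_S\ell\circ F\,d\rho$ is therefore bounded on $\cM_*$.
By Theorem \ref{thm.predual}(ii), it is evaluation at an element of $\cM$.
\end{proof}

\section{Multiple operator integrals (MOIs)}

\subsection{Spectral integrals with a parameter}

We begin with the observation that makes separability unnecessary.

\begin{lem}[Countably many coordinates]\label{lem.count}
Let $Q\colon\sG\to B(K)$ be a projection valued measure on $(\Xi,\sG)$, let $(\Sigma,\sH)$ be a measurable space, and fix a vector $x\in K$ and an orthonormal basis $\cE$ of $K$.
Suppose $\psi\colon\Xi\times\Sigma\to\C$ is $\sG\otimes\sH$-measurable and $\psi(\cdot,\sigma)\in L^\infty(Q)$ for every $\sigma$.
Then there is a countable set $E\subseteq\cE$ such that
\[
\la Q(\psi(\cdot,\sigma))x,e\ra=\int_\Xi\psi(\cdot,\sigma)\,dQ_{x,e}=0\quad\text{for all }\sigma\in\Sigma\text{ and }e\in\cE\setminus E.
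\]
\end{lem}
\begin{proof}
Among the functions satisfying the hypotheses, call those satisfying the conclusion \emph{good}.
Linear combinations of good functions are good.
If good functions $\psi_n$ converge pointwise to $\psi$ and $|\psi_n|\leq|\psi|$, then $\psi$ is good: take the union of the countable sets and apply dominated convergence for $|Q_{x,e}|$.

The indicator of a measurable rectangle $G\times S$ is good, because the integral above is then $1_S(\sigma)\la Q(G)x,e\ra$, and the single vector $Q(G)x$ has only countably many nonzero coordinates.
By the $\pi$-$\lambda$ theorem, the indicator of every set in $\sG\otimes\sH$ is good.
Finally, $\psi$ is a pointwise limit of measurable simple functions $\psi_n$ with $|\psi_n|\leq|\psi|$.
\end{proof}

From now on, fix an IPD of $\varphi\in L^\infty(P)$, and let $A_j$ be as in \eqref{eq.F}.
By \eqref{eq.spec}, we have $w=\prod_{j=1}^{k+1}\|A_j\|$.

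\begin{lem}[Pure tensors]\label{lem.Fubini}
For pure tensors $x=x_1\otimes\cdots\otimes x_{k+1}$ and $y=y_1\otimes\cdots\otimes y_{k+1}$, the function $\prod_{j=1}^{k+1}\la A_j(\cdot)x_j,y_j\ra$ is measurable and integrable, and its integral is $\la P(\varphi)x,y\ra$.
\end{lem}
\begin{proof}
Put $\Phi(\om,\sigma)\coloneqq\prod_j\varphi_j(\om_j,\sigma)$ and $\nu\coloneqq P_{x,y}$.
By \eqref{eq.prod}, $\nu$ is the product of the measures $(P_j)_{x_j,y_j}$, so $|\nu|$ is the product of their variations.
Hence, for every $\sigma$,
\[
\int_\Om|\Phi(\cdot,\sigma)|\,d|\nu|\leq\|x\|\,\|y\|\,w(\sigma)\quad\text{and}\quad\int_\Om\Phi(\cdot,\sigma)\,d\nu=\prod_{j=1}^{k+1}\la A_j(\sigma)x_j,y_j\ra.
\]
By the Fubini--Tonelli theorem, both integrals are measurable in $\sigma$, and \eqref{eq.lower} gives $\Phi\in L^1(|\nu|\otimes\rho)$.
Since $P$-null sets are $|\nu|$-null, we conclude from \eqref{eq.IPD} that
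\[
\int_\Sigma\int_\Om\Phi\,d\nu\,d\rho=\int_\Om\int_\Sigma\Phi\,d\rho\,d\nu=\int_\Om\varphi\,d\nu=\la P(\varphi)x,y\ra.\qedhere
\]
\end{proof}

\begin{rem}
The integrability of $\Phi$ was obtained without \eqref{eq.IPD}.
It shows that the measurable set where $\int_\Sigma|\Phi|\,d\rho=\infty$ is $|P_{x,y}|$-null for all pure tensors $x,y$, and hence $P$-null.
Thus the integral in \eqref{eq.IPD} automatically converges $P$-almost everywhere.
\end{rem}

\subsection{Well-definition of MOIs}\label{sec.welldef}

\begin{proof}[Proof of Theorem \ref{thm.formula}]
Given $e_i\in\cE_i$ for $1\leq i\leq k$, put $x_i\coloneqq b_ie_i$ and $x_{k+1}\coloneqq h$.
For $1\leq j\leq k+1$, define functions of $\sigma$ by
\[
F_j\coloneqq A_1b_1\cdots b_{j-1}A_j\quad\text{and}\quad f_j\coloneqq\la F_jx_j,g\ra\prod_{i=j+1}^{k+1}\la A_ix_i,e_{i-1}\ra.
\]
Of the basis vectors, only $e_j,\ldots,e_k$ enter into $f_j$.
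At one end, $f_{k+1}=\la Fh,g\ra$.
At the other, $F_1=A_1$, so Lemma \ref{lem.Fubini} says that $f_1$ is measurable and integrable and that $\int_\Sigma f_1\,d\rho$ is the summand in \eqref{eq.main}.
It therefore suffices to show, successively for $j=1,\ldots,k$, that $f_{j+1}$ is measurable and integrable and that
\begin{equation}\label{eq.step}
\int_\Sigma f_{j+1}\,d\rho=\sum_{e_j\in\cE_j}\int_\Sigma f_j\,d\rho,
\end{equation}
with absolute convergence.

Fix $e_{j+1},\ldots,e_k$; this fixes $x_{j+1}$.
Expand $A_{j+1}(\sigma)x_{j+1}$ in the basis $\cE_j$.
Since $F_{j+1}=F_jb_jA_{j+1}$, Parseval's identity and the Cauchy--Schwarz inequality give, at every point of $\Sigma$,
\begin{equation}\label{eq.Parseval}
f_{j+1}=\sum_{e_j\in\cE_j}f_j\quad\text{and}\quad\sum_{e_j\in\cE_j}|f_j|\leq\|(F_jb_j)^*g\|\prod_{i=j+1}^{k+1}\|A_ix_i\|\leq Cw,
\end{equation}
where $C\coloneqq\|g\|\,\|h\|\,\|b_1\|\cdots\|b_k\|$.
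By Lemma \ref{lem.count}, the factor $\la A_{j+1}x_{j+1},e_j\ra$ of $f_j$ vanishes identically for all but countably many $e_j$.
Both sums in \eqref{eq.Parseval} are thus countable sums of measurable functions, so they are measurable, and they are integrable by \eqref{eq.lower}.
Monotone convergence gives $\sum_{e_j}\int_\Sigma|f_j|\,d\rho<\infty$, and dominated convergence gives \eqref{eq.step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.MOI}]
(i) The map $F$ takes values in $\cM$ by Lemma \ref{lem.rep}(ii), has measurable matrix coefficients by Theorem \ref{thm.formula}, and satisfies $\|F\|\leq\|b_1\|\cdots\|b_k\|\,w$.
Lemma \ref{lem.GP} applies.

(ii) For $h,g\in H$, we have $\big\la\big(\int_\Sigma F\,d\rho\big)h,g\big\ra=\int_\Sigma\la Fh,g\ra\,d\rho$.
This equals the right side of \eqref{eq.main}, in which the IPD does not appear.

(iii) By Lemma \ref{lem.rep}(i), replacing each $P_j$ by $\pi\circ P_j$ changes none of the conditions in Definition \ref{def.IPD}.
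By Lemma \ref{lem.rep}(ii), the integrand built from the $\pi\circ P_j$ and the $\pi(b_j)$ is $\pi\circ F$.
If $\ell\in\cN_*$, then $\ell\circ\pi\in\cM_*$, so
\[
\ell\Big(\pi\Big(\int_\Sigma F\,d\rho\Big)\Big)=\int_\Sigma\ell\circ\pi\circ F\,d\rho=\ell\Big(\int_\Sigma\pi\circ F\,d\rho\Big).
\]
As $\cN_*$ separates the points of $\cN$, the proof is complete.
\end{proof}

\subsection{Relation to ultraweak continuity}

The continuity on which the proof in \cite{Nik} rests was not needed above.
It is useful in its own right, so we close by noting that the same expansion recovers it.

\begin{cor}[Ultraweak continuity]
In the setting of Theorem \ref{thm.MOI}, the map $I^{P_1,\ldots,P_{k+1}}\varphi\colon\cM^k\to\cM$ is $\sigma$-weakly continuous in each variable.
\end{cor}
\begin{proof}
Fix $m$ and all $b_i$ with $i\neq m$.
In the notation of the proof of Theorem \ref{thm.formula}, regard $\lambda_j\coloneqq\int_\Sigma f_j\,d\rho$ as a linear functional of $b_m\in\cM$.
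We show by induction that $\lambda_j\in\cM_*$ for $m\leq j\leq k+1$.
First, $\lambda_m$ is a bounded linear function of the vector $x_m=b_me_m$, so it has the form $\la b_me_m,y\ra$ for some $y\in H$.

Now let $m\leq j\leq k$.
The vector $x_{j+1}$ does not involve $b_m$, so neither does the countable set $E\subseteq\cE_j$ supplied by Lemma \ref{lem.count}.
Choose finite sets $E_n$ increasing to $E$ and any sequence $(a_n)$ in the unit ball of $\cM$.
Let $r_n$ be the function $\sum_{e_j\in E\setminus E_n}f_j$ computed with $b_m=a_n$.
At each $\sigma$, the Cauchy--Schwarz inequality bounds $|r_n(\sigma)|$ by a number independent of $n$ times
\[
\Big(\sum_{e\in E\setminus E_n}|\la A_{j+1}(\sigma)x_{j+1},e\ra|^2\Big)^{1/2},
\]
which tends to zero.
Also, $\sup_n|r_n|$ is integrable by \eqref{eq.Parseval} and \eqref{eq.lower}.
Hence $\int_\Sigma r_n\,d\rho\to0$.
Since $(a_n)$ was arbitrary, $\sum_{e_j\in E_n}\lambda_j\to\lambda_{j+1}$ in norm, and so $\lambda_{j+1}\in\cM_*$.

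Thus $\lambda_{k+1}\colon b_m\mapsto\la(I^{P_1,\ldots,P_{k+1}}\varphi)[b]h,g\ra$ belongs to $\cM_*$, with norm at most a constant times $\|h\|\,\|g\|$.
By Theorem \ref{thm.predual}(i)--(ii), the functional $b_m\mapsto\ell\big((I^{P_1,\ldots,P_{k+1}}\varphi)[b]\big)$ then belongs to $\cM_*$ for every $\ell\in\cM_*$.
\end{proof}

\end{document}
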